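\documentclass[12pt,a4paper,oneside,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[utf8]{inputenc}
\usepackage{typearea}
\usepackage{hyperref}

\newcommand{\qn}{\operatorname{qn}}
\newcommand{\load}{\operatorname{load}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{Intermediate growth and queue number}
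\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for $\alpha<1/2$, graphs whose balls of radius $r$ have at most $\exp(O(r^\alpha))$ vertices have bounded queue number, and hence bounded twin-width. Both conclusions fail for every $\alpha>1/2$.
\end{abstract}

\maketitle

\section{Introduction}

The queue number of a graph is the least number of classes into which its edges can be divided so that, in a suitable linear order of the vertices, no two edges of one class are nested. It goes back to Heath, Leighton and Rosenberg \cite{HLR92,HR92}. It is bounded on planar graphs, and on every proper minor-closed class \cite{DJMMUW20}. A bound on the queue number yields three-dimensional grid drawings of linear volume \cite{DPW04,DMW05}. By \cite{BGKTW22} it also yields a bound on the twin-width, a parameter introduced in \cite{BKTW22}.

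How fast may the balls of a graph grow before these two parameters become unbounded? Polynomial growth keeps them bounded: Krauthgamer and Lee \cite{KL07} embed graphs of polynomial growth into strong products of boundedly many paths, and such products have bounded queue number \cite{Woo05}. The corresponding statement for the twin-width of groups appears in \cite{BGTT22}. Exponential growth does not, since both parameters are unbounded on cubic graphs \cite{Woo08,BGKTW22}. To our knowledge, no superpolynomial growth bound was known to control either parameter. We show that the transition takes place at growth $\exp(r^{1/2+o(1)})$.

\begin{introtheorem}\label{thm:A}
For all $K\geq 1$ and $0<\alpha<1/2$ there is an integer $q$ with the following property. If $G$ is a finite graph in which every ball of radius $r\geq1$ has at most $\exp(Kr^\alpha)$ vertices, then $\qn(G)\leq q$.
\end{introtheorem}

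These graphs need not fit into a product of boundedly many paths, and they need not have strongly sublinear separators. In place of a product structure, our proof builds a lexicographic order from a sequence of vertex sets, in which the earlier sets record where the boundaries of the later ones lie.

Several ingredients come from earlier work. Our coloured partitions are obtained by the iterated ball carving of Austad and B\"onicke \cite{AB26}; covers of this kind under growth $\exp(O(r^\alpha))$ were also constructed in \cite{GMRS26}. Carving with random radii goes back to \cite{LS93,Bar96}, its combination with the local lemma is used in \cite{KL07}, and a geometric tail bound for the number of pieces meeting a ball appears in \cite{MPVX15}. Applying the local lemma repeatedly at decreasing scales is the method of Leighton, Maggs and Rao \cite{LMR94} for packet routing.

Subdivided cubic graphs show that the exponent in Theorem~\ref{thm:A} cannot be raised beyond $1/2$.

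\begin{introcorollary}\label{cor:B}
For $\alpha>0$ with $\alpha\neq 1/2$, the following are equivalent.
\begin{enumerate}
\item Every class of finite graphs of growth $\exp(O(r^\alpha))$ has bounded queue number.
\item Every class of finite graphs of growth $\exp(O(r^\alpha))$ has bounded twin-width.
\item $\alpha<1/2$.
\end{enumerate}
\end{introcorollary}

We do not decide the case $\alpha=1/2$. Section~\ref{sec:examples} describes graphs with large separators that satisfy the hypothesis of Theorem~\ref{thm:A}. It also gives consequences for infinite graphs, finitely generated groups and grid drawings.

\section{Growth, queue number and twin-width}\label{sec:prelims}

Graphs are simple, and they are finite unless stated otherwise. Let $G$ be a graph with vertex set $V$ and path metric $d$. For real $r\geq0$ we write $B(x,r)$ for the closed ball about $x\in V$, and $N_r(Z)=\bigcup_{z\in Z}B(z,r)$ for $Z\subseteq V$. Diameters of subsets are measured with $d$. An \emph{arc} is an ordered pair of adjacent vertices. A set \emph{separates} two vertices if it contains exactly one of them.

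\begin{definition}
For $K\geq1$ and $\alpha>0$, let $\cG(K,\alpha)$ be the class of graphs with
\[
|B(x,r)|\leq \exp(Kr^\alpha)\qquad\text{for all vertices $x$ and all $r\geq1$.}
\]
A class has \emph{growth $\exp(O(r^\alpha))$} if it is contained in $\cG(K,\alpha)$ for some $K$.
\end{definition}

The class $\cG(K,\alpha)$ is closed under taking subgraphs.

\begin{definition}
Given a linear order on $V$, two edges $xy$ and $x'y'$ are \emph{nested} if $x<x'<y'<y$. The \emph{queue number} $\qn(G)$ is the least $q$ for which there are a linear order on $V$ and a colouring of the edges with $q$ colours such that no two edges of the same colour are nested.
\end{definition}

Call two disjoint vertex sets \emph{homogeneous} if all or none of the possible edges between them are present. The \emph{twin-width} of $G$ is the least $k$ such that the partition of $V$ into singletons can be turned into $\{V\}$ by merging two parts at a time, with each part at each stage being homogeneous to all but at most $k$ of the other parts. We need only two facts about it.

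\begin{theorem}[\cite{BGKTW22}]\label{thm:tww}
The twin-width of a graph is bounded by a function of its queue number. Moreover, for every $k$ there is $c\geq 1$ such that, for all $m$, at most $m!\,c^m$ graphs on the vertex set $\{1,\ldots,m\}$ have twin-width at most $k$.
\end{theorem}

We will bound the queue number through the following notion. For $S\subseteq V$ and an arc $(x,y)$, put $\nabla S(x,y)=\one_S(y)-\one_S(x)$.

\begin{definition}
A sequence $S_1,\ldots,S_n$ of subsets of $V$ is \emph{$q$-triangular} if the arcs can be coloured with $q$ colours so that the following holds for every $t\leq n$. Whenever $(x,y)$ and $(x',y')$ have the same colour and none of $S_1,\ldots,S_{t-1}$ separates $x$ from $x'$, we have
\[
\nabla S_t(x,y)=\nabla S_t(x',y').
\]
\end{definition}

\begin{lemma}\label{lem:triangular}
Let $S_1,\ldots,S_n\subseteq V$ and put $\Phi(x)=(\one_{S_1}(x),\ldots,\one_{S_n}(x))$.
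\begin{enumerate}
\item The sequence $S_1,\ldots,S_n$ is $3^n$-triangular.
\item Suppose that it is $q$-triangular, and that $S\subseteq V$ is a set for which $\nabla S(x,y)$ depends only on the pair $(\Phi(x),\Phi(y))$. Then $S_1,\ldots,S_n,S$ is $q$-triangular.
\item Suppose that it is $q$-triangular and that $\Phi$ is injective. Order $V$ lexicographically by $\Phi$. Then any two arcs $(x,y)$ and $(x',y')$ of the same colour satisfy
\begin{equation}\label{eq:monotone}
x<x'\quad\Longrightarrow\quad y<y'.
\end{equation}
In particular, $\qn(G)\leq q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), give $(x,y)$ the colour $\Phi(y)-\Phi(x)$.

For (2), let $(x,y)$ and $(x',y')$ have the same colour, with $\Phi(x)=\Phi(x')$. Triangularity gives $\Phi(y)=\Phi(y')$, so $\nabla S$ takes the same value on both arcs.

For (3), let $t$ be the first coordinate in which $\Phi(x)$ and $\Phi(x')$ differ. By triangularity, the vectors $\Phi(y')-\Phi(y)$ and $\Phi(x')-\Phi(x)$ agree in their first $t$ coordinates. This proves \eqref{eq:monotone}. Now give each edge $xy$ with $x<y$ the colour of the arc $(x,y)$. By \eqref{eq:monotone}, edges of the same colour are not nested.
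\end{proof}

We also use the Lov\'asz local lemma, in the following form.

\begin{lemma}[{\cite[Corollary 5.1.2]{AS16}}]\label{lem:LLL}
Consider finitely many independent random variables and finitely many events, each determined by a specified subset of the variables. Suppose that each event has probability at most $p$ and shares a variable with at most $\Delta$ events, counting itself. If $ep\Delta\leq1$, then with positive probability none of the events occurs.
\end{lemma}

\section{Main Results}\label{sec:main}

We first describe the plan. By Lemma~\ref{lem:triangular}, we need sets that separate all vertices and can be placed in a triangular sequence with boundedly many colours. Thus, at each edge, we must be able to tell from the earlier sets which of the later ones change across it.

Suppose that we have polynomially many sets in terms of a scale $r$, and that each ball of radius about $r$ is cut by at most $r^\theta$ of them, where $\theta<1$. Then there is room to move their boundaries apart, so that the same condition holds at a much smaller scale. At that scale we write the binary name of each set near its boundary. This is done with new sets, one for each digit, and the same new sets can be reused in distant places. Their number is therefore polynomial in the smaller scale, with the same exponent as before, and we can repeat the construction. When the scale has become bounded, only boundedly many sets are left, and the colours of the arcs take care of them.

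Each step uses the local lemma with a range of dependence at most $r^2$. This costs about $\log|B(x,r^2)|=O(r^{2\alpha})$ additional boundaries per ball, and that number has to be much smaller than $r$. This is the role of the hypothesis $\alpha<1/2$.

\medskip

Until the end of the proof of Theorem~\ref{thm:A}, fix $K\geq1$, $0<\alpha<1/2$ and $G\in\cG(K,\alpha)$, and write $\gamma(r)=\exp(Kr^\alpha)$. Choose $\theta$ and $\kappa$, depending only on $\alpha$, with
\[
\tfrac12+\alpha<\theta<1,\qquad 2\theta-1<\kappa<\theta^2 .
\]
In particular $\kappa>2\alpha$. We call $r$ \emph{large} if it exceeds a threshold depending only on $K$ and $\alpha$.

\begin{definition}
For $Z\subseteq V$, let $\partial_rZ=N_r(Z)\cap N_r(V\setminus Z)$. So $x\in\partial_rZ$ means that $B(x,r)$ meets both $Z$ and its complement. The \emph{load at radius $r$} of a finite indexed family $\cZ=(Z_i)_{i\in I}$ is
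\[
\load_r(\cZ)=\max_{x\in V}\,|\{i\in I : x\in\partial_rZ_i\}|.
\]
A set $S$ is an \emph{$r$-perturbation} of $Z$ if $S\subseteq N_r(Z)$ and $V\setminus S\subseteq N_r(V\setminus Z)$. Equivalently, $S$ and $Z$ agree outside $\partial_rZ$.
\end{definition}

The load is non-decreasing in the radius. If $S$ is an $r$-perturbation of $Z$, then
\begin{equation}\label{eq:perturb}
\partial_\rho S\subseteq\partial_{r+\rho}Z,
\end{equation}
and every $\rho$-perturbation of $S$ is an $(r+\rho)$-perturbation of $Z$.

The first lemma is proved by the argument of \cite[Lemma~3.5 and Theorem~A]{AB26}, with shells of thickness $4r$.

\begin{lemma}\label{lem:clusters}
For large $r$, there is a partition $\cC$ of $V$ into sets of diameter at most $\frac12r^{2\theta}$, called \emph{clusters}, together with a colouring of $\cC$ by at most $r^2$ colours, such that distinct clusters of the same colour are at distance greater than $4r$.
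\end{lemma}

\begin{proof}
Put $T=\lfloor r^{2\alpha}\rfloor$, $L=4rT$ and $D=\lfloor r^2\rfloor$. We have $\alpha(1+2\alpha)<2\alpha$, $1+2\alpha<2\theta$ and $4\alpha<2$. Hence, for large $r$,
\begin{equation}\label{eq:TLD}
\gamma(L)<(3/2)^T,\qquad 2L\leq\tfrac12r^{2\theta},\qquad \gamma(2DL)\leq\gamma(r^4)<2^D.
\end{equation}
For $A\subseteq V$, let $\gamma_A(R)=\max_{x\in V}|A\cap B(x,R)|$.

Given $A$, start with $W=A$ and repeat the following until $W$ is empty. Pick $u\in W$. By the first inequality in \eqref{eq:TLD}, there is $t\in\{0,\ldots,T-1\}$ with
\[
|W\cap B(u,4r(t+1))|\leq\tfrac32\,|W\cap B(u,4rt)|.
\]
Put $P_u=W\cap B(u,4rt)$ and $Q_u=(W\cap B(u,4r(t+1)))\setminus P_u$, and remove both sets from $W$.

The sets $P_u$ have diameter at most $2L$ and are more than $4r$ apart. Together they cover $A\setminus A'$, where $A'=\bigcup_uQ_u$. If $Q_u$ meets $B(x,R)$, then $P_u\subseteq A\cap B(x,R+2L)$. Since the $P_u$ are disjoint and $|Q_u|\leq\frac12|P_u|$, we obtain
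\[
\gamma_{A'}(R)\leq\tfrac12\gamma_A(R+2L).
\]
Set $A_0=V$ and $A_{k+1}=A_k'$, and give the colour $k$ to the sets $P_u$ carved from $A_k$. Then $\gamma_{A_D}(0)\leq2^{-D}\gamma(2DL)<1$, so $A_D=\emptyset$.
\end{proof}

A ball of radius $r$ may meet as many as $r^2$ clusters. We cannot afford that many for each set in a family, so we give each set its own random modification of $\cC$.

\begin{lemma}\label{lem:cells}
Let $r$ be large and let $\cC$ be as in Lemma~\ref{lem:clusters}. Let $I$ be a finite set. For $i\in I$, let $\cQ_i$ be a partition of $V$ into at most three sets, and call the non-empty sets $C\cap Q$ with $C\in\cC$ and $Q\in\cQ_i$ the \emph{$i$-cores}. For $x\in V$, let $I(x)\subseteq I$ have at most $r^\theta$ elements.

Then there are partitions $\cP_i$ of $V$, whose parts we call \emph{cells}, with the following properties.
\begin{enumerate}
\item Each $P\in\cP_i$ is assigned an $i$-core $F$ with $P\subseteq N_r(F)$, and distinct cells of $\cP_i$ have distinct cores. In particular, cells have diameter at most $r^{2\theta}$.
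\item If $n_i(x)$ is the number of cells of $\cP_i$ that meet $B(x,8r^\theta)$, then
\[
\sum_{i\in I(x)}(n_i(x)-1)\leq r^\kappa\qquad\text{for every }x\in V.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\rho=8r^\theta$ and $a=4(\ln r)/r$. We may assume that $\rho\leq r/8$. For each $i$ and each $i$-core $F$, let $t_{i,F}=\min\{E_{i,F},r\}$, where the $E_{i,F}$ are independent exponential random variables of rate $a$. Order the $i$-cores arbitrarily, and assign each vertex $v$ to the first $i$-core $F$ with $d(v,F)\leq t_{i,F}$. Such a core exists, because $v$ lies in one. The non-empty classes form $\cP_i$, and (1) holds.

Fix $x$ and $i$. Say that an $i$-core $F$ \emph{reaches} if $t_{i,F}\geq d(x,F)-\rho$, and that it \emph{covers} if $t_{i,F}\geq d(x,F)+\rho$. If a cell meets $B(x,\rho)$, then its core reaches and no earlier core covers. Only cores within distance $2r$ of $x$ can reach. At most one cluster of each colour is that close to $x$, so there are at most $3r^2$ such cores. Call one of them \emph{near} if $d(x,F)\leq r-\rho$, and \emph{far} otherwise.

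Let $M_1$ count the near cores that reach, do not cover, and precede every near core that covers. Let $M_2$ count the far cores that reach. These two variables are independent, and
\[
n_i(x)-1\leq M_1+M_2.
\]
For a near core, the truncation at $r$ affects neither reaching nor covering. As the exponential distribution is memoryless, the probability that it does not cover, given that it reaches, is at most $1-e^{-2a\rho}\leq p$, where $p=2a\rho$. Conditioning on the set of near cores that reach, we get $\mathbb P(M_1\geq k)\leq p^k$. A far core reaches with probability at most $e^{-a(r-2\rho)}\leq r^{-3}$. Therefore, for large $r$ and an absolute constant $c_0$,
\[
\mathbb E\,e^{n_i(x)-1}\leq\frac{1}{1-ep}\,\bigl(1+er^{-3}\bigr)^{3r^2}\leq\exp\bigl(c_0r^{\theta-1}\ln r\bigr).
\]

The partitions for different $i$ are independent. By Markov's inequality, the estimate in (2) fails at $x$ with probability at most
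\[
\exp\bigl(c_0r^{2\theta-1}\ln r-r^\kappa\bigr)\leq\exp(-r^\kappa/2),
\]
where we used $\kappa>2\theta-1$. This event is determined by the variables of the cores within distance $2r$ of $x$. It shares a variable with the event at $x'$ only if $d(x,x')\leq4r+\frac12r^{2\theta}\leq r^2$. Since $\kappa>2\alpha$, we have $e\exp(-r^\kappa/2)\gamma(r^2)\leq1$ for large $r$. Lemma~\ref{lem:LLL} now gives an outcome satisfying (2).
\end{proof}

We apply Lemma~\ref{lem:cells} in three ways. The first application moves the boundaries of a family apart.

\begin{lemma}\label{lem:spread}
Let $r$ be large and let $\cZ=(Z_i)_{i\in I}$ satisfy $\load_{6r}(\cZ)\leq r^\theta$. Then there are $r$-perturbations $Z_i'$ of the sets $Z_i$ such that $\cZ'=(Z_i')_{i\in I}$ satisfies $\load_{6r^\theta}(\cZ')\leq\frac12r^{\theta^2}$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:cells} with $\cQ_i=\{Z_i,V\setminus Z_i\}$ and $I(x)=\{i:x\in\partial_{6r}Z_i\}$. Let $Z_i'$ be the union of the cells of $\cP_i$ whose core lies in $Z_i$. This is an $r$-perturbation of $Z_i$. If $x\in\partial_{6r^\theta}Z_i'$, then $n_i(x)\geq2$, and $i\in I(x)$ by \eqref{eq:perturb}. So there are at most $r^\kappa\leq\frac12r^{\theta^2}$ such indices $i$.
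\end{proof}

The second application provides the sets that separate vertices.

\begin{lemma}\label{lem:separate}
For large $r$, there is a family $\mathcal Y(r)$ of at most $\frac12r^{\theta^2}$ sets with the following property. Whenever $r^{2\theta}<d(x,y)\leq r^2$, there is a member $Y$ of $\mathcal Y(r)$ such that every $2r^\theta$-perturbation of $Y$ separates $x$ from $y$.
\end{lemma}

\begin{proof}
Let $I$ have $\lceil4r^\kappa\rceil\leq\frac12r^{\theta^2}$ elements, and apply Lemma~\ref{lem:cells} with $\cQ_i=\{V\}$ and $I(x)=I$. For each $i$, select each cell of $\cP_i$ independently with probability $1/2$, and let $Y_i$ be the union of the selected cells.

Suppose that $r^{2\theta}<d(x,y)\leq r^2$. For at least $2r^\kappa$ indices $i$ we have $n_i(x)=n_i(y)=1$. For such $i$, the balls $B(x,8r^\theta)$ and $B(y,8r^\theta)$ each lie in a single cell, and these two cells are distinct by the diameter bound. If exactly one of them is selected, then every $2r^\theta$-perturbation of $Y_i$ separates $x$ from $y$. The probability that this happens for no such $i$ is at most $2^{-2r^\kappa}$.

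This bad event is determined by the cells containing $x$ or $y$. It shares a variable with the event of another pair only if both vertices of that pair lie in $B(x,3r^2)$. For large $r$ we have $e\,2^{-2r^\kappa}\gamma(3r^2)^2\leq1$, so Lemma~\ref{lem:LLL} applies.
\end{proof}

The third application is the encoding step. The sets that it produces will be perturbed later on, so the encoding has to remain readable after every small perturbation.

\begin{lemma}\label{lem:encode}
Let $r$ be large and let $\cZ=(Z_i)_{i\in I}$ satisfy
\[
|I|\leq r^{60},\qquad\load_{6r}(\cZ)\leq r^\theta,\qquad\load_{r^2}(\cZ)\leq r^4 .
\]
Then there is a family $\mathcal W=(W_h)_{h\in H}$ with
\[
|H|\leq\tfrac12r^7,\qquad\load_{6r^\theta}(\mathcal W)\leq\tfrac12r^{\theta^2},
\]
that has the following property. For every choice of $2r^\theta$-perturbations $W_h'$ of the sets $W_h$, there are $2r$-perturbations $S_i$ of the sets $Z_i$ such that each $\nabla S_i(x,y)$ depends only on $(\Psi(x),\Psi(y))$, where $\Psi(x)=(\one_{W_h'}(x))_{h\in H}$.
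\end{lemma}

\begin{proof}
Put $\sigma=2r^\theta$ and $\ell=\lceil60\log_2r\rceil$. We may assume that $8r^\theta\leq r$. Give the indices $i\in I$ distinct names $(w_1(i),\ldots,w_\ell(i))\in\{0,1\}^\ell$. Apply Lemma~\ref{lem:cells} with $I(x)=\{i:x\in\partial_{6r}Z_i\}$, taking $\cQ_i$ to consist of
\[
Q_i^1=Z_i\cap\partial_{4r}Z_i,\qquad Q_i^0=(\partial_{4r}Z_i)\setminus Z_i,\qquad V\setminus\partial_{4r}Z_i.
\]
Call a pair $(i,P)$ with $P\in\cP_i$ \emph{active with value $b$} if the core of $P$ lies in $Q_i^b$.

\emph{Construction.} For a cluster $C$, let $I_C$ be the set of $i$ such that $\partial_{4r}Z_i$ meets $C$. Since $\frac12r^{2\theta}+4r\leq r^2$, we have $C\subseteq\partial_{r^2}Z_i$ for all $i\in I_C$. Hence there is an injection $\nu_C\colon I_C\to\{1,\ldots,\lfloor r^4\rfloor\}$. If $(i,P)$ is active with value $b$ and its core lies in $C$, define its \emph{slot} to be
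\[
(\text{colour of }C,\ \nu_C(i),\ b).
\]
There are at most $2r^6$ slots. Note that $N_{2\sigma}(P)\subseteq N_{2r}(C)$.

The slot and the cluster together determine $i$ and the core, and hence also $P$. So distinct active pairs with the same slot belong to distinct clusters of the same colour. Consequently,
\begin{equation}\label{eq:disjoint}
\text{the sets $N_{2\sigma}(P)$, for active pairs $(i,P)$ with a given slot, are disjoint.}
\end{equation}
Let $H$ consist of the triples $(s,k,w)$, where $s$ is a slot, $1\leq k\leq\ell$ and $w\in\{0,1\}$. Define
\[
W_{(s,k,w)}=\bigcup\bigl\{N_\sigma(P): (i,P)\text{ is active with slot $s$, and }w_k(i)=w\bigr\}.
\]
Then $|H|\leq4\ell r^6\leq\frac12r^7$.

\emph{The load.} Suppose that $x\in\partial_{6r^\theta}W_{(s,k,w)}$. Then $B(x,6r^\theta)$ meets $N_\sigma(P)$ for one of the pairs $(i,P)$ in the union above, and it also contains a vertex outside $P$. Thus $B(x,8r^\theta)$ meets $P$, and $n_i(x)\geq2$. Moreover $x$ is within distance $8r^\theta+r\leq2r$ of $\partial_{4r}Z_i$, so $i\in I(x)$. For fixed $x$, the number of pairs $(i,P)$ with these properties is at most
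\[
\sum_{i\in I(x),\ n_i(x)\geq2}n_i(x)\leq2\sum_{i\in I(x)}(n_i(x)-1)\leq2r^\kappa.
\]
The triple $(s,k,w)$ is determined by $(i,P)$ and $k$. Hence $\load_{6r^\theta}(\mathcal W)\leq2\ell r^\kappa\leq\frac12r^{\theta^2}$.

\emph{Decoding.} Let $W_h'$ be a $\sigma$-perturbation of $W_h$ for each $h$. Then $W_h'$ contains each cell $P$ occurring in the definition of $W_h$, and it is contained in the union of the corresponding sets $N_{2\sigma}(P)$. Say that a vertex $x$ \emph{reads} $(i,b)$ if there is a slot $s$ with last entry $b$ such that
\[
x\in W'_{(s,k,w_k(i))}\qquad\text{for all }k=1,\ldots,\ell.
\]
Whether this happens depends only on $\Psi(x)$. We make two observations.
\begin{enumerate}
\item[(a)] If $(i,P)$ is active with value $b$, then every vertex of $P$ reads $(i,b)$.
\item[(b)] If $x$ reads $(i,b)$, then $x\in N_{2r}(Q_i^b)$.
\end{enumerate}
Statement (a) follows by taking $s$ to be the slot of $(i,P)$. For (b), let $s$ be a slot witnessing that $x$ reads $(i,b)$. For each $k$ there is an active pair $(i_k,P_k)$ with slot $s$ such that $x\in N_{2\sigma}(P_k)$ and $w_k(i_k)=w_k(i)$. By \eqref{eq:disjoint} these pairs all coincide. Their common index has the same name as $i$, so it equals $i$. Their common cell lies in $N_r(Q_i^b)$, and (b) follows.

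Now define $S_i$ by
\[
\one_{S_i}(x)=
\begin{cases}
1&\text{if $x$ reads $(i,1)$,}\\
0&\text{if $x$ reads $(i,0)$ but not $(i,1)$,}\\
\one_{Z_i}(x)&\text{if $x$ reads neither.}
\end{cases}
\]
By (b), $S_i$ is a $2r$-perturbation of $Z_i$.

Let $x$ and $y$ be adjacent, and suppose that one of them, say $x$, reads neither $(i,0)$ nor $(i,1)$. By (a), the cell of $\cP_i$ containing $x$ has its core outside $\partial_{4r}Z_i$. Hence $x\notin\partial_{3r}Z_i$. It follows that $x$ and $y$ lie outside $\partial_{2r}Z_i$ and on the same side of $Z_i$, so $\nabla S_i(x,y)=0$. In the remaining case, $\one_{S_i}(x)$ and $\one_{S_i}(y)$ are both determined by what $x$ and $y$ read. Thus $(\Psi(x),\Psi(y))$ determines $\nabla S_i(x,y)$.
\end{proof}

The three operations combine into an induction on the scale.

\begin{proposition}\label{prop:induction}
There is an integer $q=q(K,\alpha)$ with the following property. Let $r\geq1$ and let $\cZ=(Z_i)_{i\in I}$ satisfy
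\[
|I|\leq r^{14},\qquad\load_{6r}(\cZ)\leq r^\theta.
\]
Then there is a $q$-triangular sequence that contains a $2r$-perturbation of each $Z_i$, and in which any two distinct vertices at distance at most $r^2$ are separated by some term.
\end{proposition}

\begin{proof}
Let $j$ be the least integer with $\theta^j\leq1/2$. As $\theta>1/2$, we have $\theta^j>1/4$. Choose $r_*=r_*(K,\alpha)\geq2$ so that for all $u\geq r_*^{1/4}$ the preceding lemmas apply at scale $u$, and $(j+1)u^\theta\leq u$. Put
\[
q=3^{\lceil r_*^{14}+\gamma(r_*^2)\rceil}.
\]

Suppose first that $r\leq r_*$. A greedy colouring partitions $V$ into at most $\gamma(r_*^2)$ classes, so that distinct vertices at distance at most $r_*^2$ lie in different classes. By Lemma~\ref{lem:triangular}(1), these classes together with the sets $Z_i$ form the required sequence.

Now let $r>r_*$. By induction on the least $n$ with $r\leq r_*^{2^n}$, we may assume the proposition at all scales in $[1,r^{1/2}]$. Put $r_t=r^{\theta^t}$ for $0\leq t\leq j+1$. Then
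\[
r_j^2\leq r\leq r_j^4,\qquad\text{and}\qquad r_{t+1}\leq\tfrac12r_t\quad\text{for }t\leq j.
\]
In particular,
\begin{equation}\label{eq:total}
r_t+r_{t+1}+\cdots+r_{j-1}+2r_j\leq2r_t\qquad\text{for }0\leq t\leq j,
\end{equation}
where the left side is read as $2r_j$ when $t=j$.

Set $\cZ_0=\cZ$. For $t=0,\ldots,j-1$, obtain $\cZ_{t+1}$ by applying Lemma~\ref{lem:spread} to $\cZ_t$ at scale $r_t$ and then adding the members of $\mathcal Y(r_t)$. This can be continued, because
\[
\load_{6r_{t+1}}(\cZ_{t+1})\leq\tfrac12r_t^{\theta^2}+\tfrac12r_t^{\theta^2}=r_{t+1}^\theta .
\]
The family $\cZ_j$ consists of $2r$-perturbations of the sets $Z_i$ and at most $jr^\theta$ further sets. So it has at most $r^{15}\leq r_j^{60}$ members, and \eqref{eq:perturb} gives
\[
\load_{r_j^2}(\cZ_j)\leq\load_{3r}(\cZ)+jr^\theta\leq r\leq r_j^4 .
\]
Hence Lemma~\ref{lem:encode} applies to $\cZ_j$ at scale $r_j$. Let $\mathcal W$ be the family it produces, and let $\cZ_{j+1}$ consist of the members of $\mathcal W$ and of $\mathcal Y(r_j)$. This family has at most $r_j^7\leq r_{j+1}^{14}$ members, and $\load_{6r_{j+1}}(\cZ_{j+1})\leq r_{j+1}^\theta$.

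Apply the induction hypothesis to $\cZ_{j+1}$ at scale $r_{j+1}\leq r^{1/2}$. The resulting $q$-triangular sequence contains a $2r_{j+1}$-perturbation of each member of $\mathcal W$. From these, Lemma~\ref{lem:encode} gives $2r_j$-perturbations of the members of $\cZ_j$. Append them to the sequence. By Lemma~\ref{lem:triangular}(2), it remains $q$-triangular.

By \eqref{eq:total}, the extended sequence contains a $2r$-perturbation of each $Z_i$. It also contains a $2r_{t+1}$-perturbation of each member of $\mathcal Y(r_t)$: for $t<j$ this follows from \eqref{eq:total}, and for $t=j$ from the induction hypothesis. By Lemma~\ref{lem:separate}, it therefore separates $x$ from $y$ whenever $r_{t+1}^2<d(x,y)\leq r_t^2$ for some $t\leq j$. Distinct vertices at distance at most $r_{j+1}^2$ are separated by the induction hypothesis. This covers all distances up to $r^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
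The components of $G$ can be placed one after another in the order, so we may assume that $G$ is connected. Apply Proposition~\ref{prop:induction} to the empty family, with $r\geq1$ such that $r^2$ is at least the diameter of $G$. We obtain a $q$-triangular sequence separating all pairs of vertices. Lemma~\ref{lem:triangular}(3) gives $\qn(G)\leq q$.
\end{proof}

For the converse we prove a statement that covers all growth rates $\exp(\omega(\sqrt r))$. It rests on the principle, known from \cite{DW05,BGKTW22}, that bounding the queue number or the twin-width by subdividing edges requires paths of logarithmic length.

\begin{proposition}\label{prop:lower}
Let $f\colon[1,\infty)\to[1,\infty)$ satisfy $f(r)\geq14r$ for all $r$, and suppose that $(\ln f(r))/\sqrt r\to\infty$. Then the graphs in which $|B(x,r)|\leq f(r)$ for all $x$ and all $r\geq1$ have unbounded twin-width.
\end{proposition}

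\begin{proof}
Take a cubic graph on $n$ vertices and replace each edge by a path of length $\ell$. The resulting graph has $m=n+\frac32n(\ell-1)\leq2n\ell$ vertices. From any vertex there are at most $3\cdot2^{r/\ell+1}$ non-backtracking walks of each length between $1$ and $r$. Using this count, and also $m\leq2n\ell$ when $r\geq\ell$, we get
\begin{equation}\label{eq:subdivision}
|B(x,r)|\leq7r\min\{2^{r/\ell},n\}\qquad\text{for }r\geq1.
\end{equation}

Fix an integer $M\geq2$ and put $n=2^{M\ell}$. The right side of \eqref{eq:subdivision} is at most $14r$ for $r\leq\ell$. It is at most $7r\,2^{\sqrt{Mr}}$ for all $r$, since $\min\{r/\ell,M\ell\}\leq\sqrt{Mr}$. So once $\ell$ is large in terms of $M$ and $f$, all these subdivisions satisfy the growth bound $f$.

Let $c_n$ be the number of cubic graphs on $\{1,\ldots,n\}$. By \cite{BC78} we have $c_n=n^{(3/2+o(1))n}$ for even $n$, so $c_n/n!\geq n^{n/3}$ for large even $n$. The number of subdivisions as above on the vertex set $\{1,\ldots,m\}$ is
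\[
\binom mn\,c_n\,(m-n)!=m!\,\frac{c_n}{n!}\geq m!\,2^{M\ell n/3}\geq m!\,\bigl(2^{M/6}\bigr)^m .
\]
As $M$ is arbitrary, Theorem~\ref{thm:tww} shows that the twin-width is unbounded.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
Theorem~\ref{thm:A} shows that (3) implies (1), and Theorem~\ref{thm:tww} shows that (1) implies (2). If $\alpha>1/2$, then Proposition~\ref{prop:lower} applies to $f(r)=\exp(3r^\alpha)$, so (2) fails.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Graphs with large separators}
Fix $0<\alpha<1/2$. Take a cubic expander on $n=2^L$ vertices and replace each edge by a path of length $\ell=\lceil L^{(1-\alpha)/\alpha}\rceil$. Since
\[
\min\{r/\ell,L\}\leq(r/\ell)^\alpha L^{1-\alpha}\leq r^\alpha,
\]
the estimate \eqref{eq:subdivision} shows that these graphs have growth $\exp(O(r^\alpha))$. Such a graph has treewidth $\Omega(n)$, which is its number of vertices divided by a power of the logarithm. Hence, for large $K$, the class $\cG(K,\alpha)$ does not have strongly sublinear separators. In particular, its members do not all embed into strong products of a path with graphs of bounded treewidth, which is the structure used for planar graphs in \cite{DJMMUW20}.

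Growth $\exp(O(r^\alpha))$ is preserved by strong products with boundedly many factors, by bounded powers and by passing to subgraphs. Theorem~\ref{thm:A} thus applies to every graph obtained from these examples by a bounded number of such operations.

\subsection{Infinite graphs and groups}
The proof of Theorem~\ref{thm:A} gives the monotonicity property \eqref{eq:monotone}, which passes to infinite graphs.

\begin{corollary}\label{cor:infinite}
Let $0<\alpha<1/2$ and $K\geq 1$. Let $G$ be a connected, possibly infinite graph with $|B(x,r)|\leq\exp(Kr^\alpha)$ for all $x$ and all $r\geq1$. Then there are a linear order on its vertices and a colouring of its arcs with $q(K,\alpha)$ colours such that \eqref{eq:monotone} holds for any two arcs of the same colour.
\end{corollary}

\begin{proof}
The balls about a fixed vertex induce an increasing sequence of finite connected graphs in $\cG(K,\alpha)$ that exhausts $G$. By Proposition~\ref{prop:induction} and Lemma~\ref{lem:triangular}(3), each of them has such an order and colouring. Pass to a subsequence along which the relative order of each pair of vertices and the colour of each arc are eventually constant. The limiting order and colouring have the required property.
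\end{proof}

In particular, every finitely generated group of growth $\exp(O(r^\alpha))$ with $\alpha<1/2$ has finite twin-width in the sense of \cite{BGTT22}. Grigorchuk's gap conjecture \cite{Gri14} predicts that these groups are virtually nilpotent. Corollary~\ref{cor:infinite} is independent of that prediction, and it applies equally to Schreier graphs.

\subsection{Grid drawings}
A \emph{three-dimensional grid drawing} places the vertices of a graph at distinct points of $\mathbb Z^3$ so that the edges, drawn as straight segments, do not cross or pass through other vertices. Graphs with $n$ vertices and bounded queue number have such drawings in a box of size $O(1)\times O(1)\times O(n)$, see \cite{DPW04,DMW05}. Theorem~\ref{thm:A} therefore has the following consequence.

\begin{corollary}
For $0<\alpha<1/2$, every $n$-vertex graph in $\cG(K,\alpha)$ has a three-dimensional grid drawing of volume $O_{K,\alpha}(n)$.
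\end{corollary}

\begin{remark}
Theorem~\ref{thm:A} has no analogue for the stack number, where crossing edges are forbidden instead of nested ones. The stack number is already unbounded on strong products of three paths \cite{EHMNSW24}, which have cubic growth.
\end{remark}

\end{document}
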